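\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\Dcal{\mathcal D}
\def\RP{\operatorname{\mathbb RP}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Sp{\operatorname{Sp}}
\def\O{\operatorname{O}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\cl{\operatorname{cl}}
\def\interior{\operatorname{int}}
\def\ssi{{\mathrm{ss}}}
\def\ess{{\mathrm{ess}}}

\begin{document}
\title{Limits of properly-convex holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dcal_n(G)$ be the set of holonomies of properly convex $n$-manifolds with fundamental group $G$, and let $m$ be the least dimension of such a manifold. Then $\Dcal_m(G)$ is closed in $\Hom(G,\PGL(m+1,\RR))$ if and only if $G$ has no non-trivial abelian normal subgroup.

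For these groups the dimensions in which $\Dcal_n(G)$ is closed form an interval. If $b_1(G)\ge2$ it ends at $m$ or $m+1$, and both cases occur. If $G$ is finitely generated, the interval is unbounded exactly when every linear representation of $G$ is comparable in norm to its semisimplification. In dimension three the question of closedness is answered completely.
\end{abstract}
\maketitle

For a torsion-free group $G$ let $\Dcal_n(G)\subset\Hom(G,\PGL(n+1,\RR))$ be the set of discrete faithful representations that preserve some non-empty properly convex open subset of $\RP^n$. The topology is pointwise convergence. For a properly convex $n$-manifold $M$ write $\Dcal(M)=\Dcal_n(\pi_1M)$. We ask for which $M$ this set is closed.

For closed manifolds, closedness is due to Choi and Goldman \cite{CG} in dimension two, to Kim \cite{Kim} for hyperbolic $3$-manifolds, and to Benoist \cite{Ben3} whenever the virtual center is trivial. Marseglia \cite{Mar} treated strictly convex structures of finite volume. Cooper and Tillmann \cite{CT}(0.1) showed that $\Dcal(M)$ is closed under three hypotheses: $\pi_1M$ is finitely generated; it has no non-trivial abelian normal subgroup; and either $M$ is closed or $\pi_1M$ contains $\ZZ^{n-1}$ with infinite index. We remove the first, show that the second is necessary, and replace the third by a condition that does not restrict the group.

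Call $M$ {\em minimal} if it is not homotopy equivalent to a properly convex manifold of smaller dimension.

\begin{theorem}\label{main}
If $M$ is a minimal properly convex manifold, then $\Dcal(M)$ is closed if and only if $\pi_1M$ has no non-trivial abelian normal subgroup. The ``only if'' part holds without minimality.
\end{theorem}

The manifolds in \cite{CT}(0.1) are minimal, because a connected non-compact manifold has no homology in its top dimension. On the other hand {\em every} torsion-free discrete subgroup of $\SL(d,\RR)$ is the fundamental group of a minimal manifold, since it acts on the cone of positive definite forms. Let $m(G)$ be the dimension of a minimal manifold with fundamental group $G$. Call $G$ {\em admissible} if it is the fundamental group of a properly convex manifold and has no non-trivial abelian normal subgroup. Set $b_1(G)=\dim\Hom(G,\RR)$.

One would like to drop minimality altogether. This is impossible, and the next two results describe what is true instead.

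\begin{theorem}\label{codim}
Let $M$ be a properly convex $n$-manifold with $G=\pi_1M\ne1$ admissible.
\begin{enumerate}
\item If $G$ has cohomological dimension at least $n-1$ then $\Dcal(M)$ is closed, except possibly when $b_1(G)>0$ and $M$ is homotopy equivalent to a closed properly convex $(n-1)$-manifold.
\item The exception occurs for every $n\ge3$: there is a closed hyperbolic $(n-1)$-manifold $Y$ for which $\Dcal(Y\times\RR)$ is not closed.
\item If $n=3$ then $\Dcal(M)$ is closed if and only if $M$ is not homotopy equivalent to a surface.
\end{enumerate}
\end{theorem}

The {\em semisimplification} $\rho^\ssi$ of a finite-dimensional real representation $\rho$ is the direct sum of its composition factors. Call $\rho$ {\em balanced} if $\|\rho(g)\|/\|\rho^\ssi(g)\|$ is bounded on $G$.

\begin{theorem}\label{range}
If $G$ is admissible, there is $N(G)$ with $m(G)\le N(G)\le\infty$ such that $\Dcal_n(G)$ is closed if and only if $n\le N(G)$. Moreover:
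\begin{enumerate}
\item If $b_1(G)\ge2$ then $N(G)$ is $m(G)$ or $m(G)+1$. Both values occur for finitely generated groups with $b_1\ge2$.
\item If $G$ is finitely generated, then $N(G)=\infty$ if and only if every finite-dimensional real representation of $G$ is balanced. In this case $G$ has only finitely many complex characters in each dimension.
\end{enumerate}
\end{theorem}

In every dimension, if $G$ is admissible then the semisimplification of a limit of elements of $\Dcal_n(G)$ is in $\Dcal_n(G)$; see (\ref{limits}). This sharpens the closedness in the character variety proved in \cite{CT}(3.3). We do not compute $N(G)$ for every $G$. Nor do we address the homeomorphism type of the limit manifold, for which see \cite{CT}(0.2).

{\em Sketch Proof}. The argument in \cite{CT} shows that the limit $\rho$ is irreducible. In (\ref{main}) it need not be, and the domains may collapse. So we work instead with positive linear combinations of group elements. If a cone is preserved, the spectral radius of each such combination is an eigenvalue. This property survives in the limit, and it depends only on the composition factors.

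It singles out certain {\em essential} factors of $\rho$, which preserve cones and dominate the others. Their sum is already the holonomy of a properly convex manifold. Hence in the least dimension every factor is essential. For each factor there is a positive combination whose leading eigenvalue occurs only in that factor. Before passing to the limit, the leading eigenvectors lie in the invariant cone, and the leading eigencovectors lie in its dual. Their limits therefore pair non-negatively. Since they detect every factor, their orbits span, and they generate the required cone.\qed

Benoist \cite{Ben1} characterized the irreducible groups that preserve a properly convex cone, and (\ref{rankone}) is his. Leading eigenvectors of positive combinations are used to find cones for irreducible families in \cite{MP}. Choi \cite{Choi} has closedness theorems for orbifolds under hypotheses on the ends. The examples for (\ref{codim}) are, up to duality and a sign, of the kind studied by Bobb and Farre \cite{BF}. Their Main Theorem 3 describes limits of Anosov representations whose limit sets contain whole affine lines, so the failure of closedness is implicit in their work. We give a short direct argument that covers all the groups needed here. The use of a fiber product in (\ref{fiber}) is borrowed from Bass and Lubotzky \cite{BL}.

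\section{Coefficient Estimate}

The theorems are trivial or vacuous for the trivial group. From now on $G\ne1$ is the fundamental group of a properly convex manifold without boundary, so it is countable, linear and torsion-free. A {\em representation} is a homomorphism $\rho:G\to\GL(V)$, where $V$ is a real vector space of finite dimension. We regard $V$ as a module over $\RR[G]$, and write $[\rho]$ for the projectivization. For functions on $G$ we write $a\lesssim b$ if $a\le cb$ for some constant $c>0$, and $a\asymp b$ if also $b\lesssim a$. Recall that $\rho^\ssi$ is a limit of conjugates of $\rho$, and that $\|\rho^\ssi\|\lesssim\|\rho\|$.

A {\em cone} is a closed subset $C\subset V$ that is closed under non-negative linear combinations and contains no line. It is {\em solid} if it has interior, and then the dual $C^*\subset V^*$ is also a solid cone. A representation is {\em convex} if it preserves a solid cone. A {\em sign} is a homomorphism $\epsilon:G\to\{\pm1\}$. Thus $[\rho]$ preserves a properly convex open set if and only if $\epsilon\rho$ is convex for some sign $\epsilon$. The first half of the following plays the role of the box estimate \cite{CT}(1.1).

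\begin{lemma}[coefficient estimate]\label{coeff}
If $\rho$ preserves a solid cone $C$, and $v\in\interior C$ and $\phi\in\interior C^*$, then
$$\|\rho(g)\|\lesssim\phi(\rho(g)v).$$
Conversely, if this holds for some $v\in V$ and $\phi\in V^*$ then $\rho$ is convex.
\end{lemma}
\begin{proof}
Suppose $X\in\End(V)$ and $XC\subset C$. Then $\phi(Xv)\ge0$. If equality holds then $Xv=0$, so $\pm Xw=X(v\pm w)\in C$ for all small $w$, and $X=0$. The estimate follows because the set of such $X$ with $\|X\|=1$ is compact.

Conversely, the estimate gives $\phi'(\rho(g)v')>0$ for all $g$, all $v'$ near $v$, and all $\phi'$ near $\phi$. Hence the vectors $\rho(g)v'$ generate an invariant solid cone.
\end{proof}

Duals, direct sums and tensor products of convex representations are convex; for the last, multiply the coefficients in (\ref{coeff}). Also $\rho$ is convex if it has a convex subrepresentation $\sigma$ with $\|\rho\|\lesssim\|\sigma\|$. Finally $\rho\otimes\rho$ is always convex, because it has the coefficient $\sum_{i,j}\rho(g)_{ij}^2$.

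\begin{lemma}\label{factor}
If $\rho$ preserves a cone $C\ne0$ then some composition factor of $\rho$ is convex.
\end{lemma}
\begin{proof}
If $V$ is irreducible then $C$ spans $V$, so it is solid. Otherwise let $0\ne W\subsetneq V$ be a submodule. If $W\cap C\ne0$, apply induction to $W$. If $W\cap C=0$, the projection $\pi:V\to V/W$ satisfies $\|x\|\le c\|\pi x\|$ on $C$. Then $\pi C$ is a non-zero cone, and induction applies to $V/W$.
\end{proof}

\begin{lemma}[Benoist \cite{Ben1}]\label{rankone}
If $\rho$ is irreducible and convex, then the closure $S$ of $\RR_{>0}\cdot\rho(G)$ in $\End(V)$ contains a projection of rank one.
\end{lemma}
\begin{proof}
Choose $0\ne s\in S$ of least rank. By irreducibility $s\rho(g)s\ne0$ for some $g$. Set $p=s\rho(g)$ and $P=pV$. Since $S$ is a semigroup and $p^2\neq0$, the ranks of $p^2$ and $p$ agree, so $V=P\oplus\ker p$.

The elements of $S$ that have image in $P$ and vanish on $\ker p$ form a closed semigroup containing $pSp$. Its non-zero elements are invertible on $P$. Those of determinant $\pm1$ on $P$ therefore form a compact subsemigroup of $\GL(P)$, which is a group. If $C$ is the invariant solid cone, this group preserves the cone $C\cap P\supset pC\ne0$. By averaging it fixes some $w\ne0$ in $P$. The vectors $p\rho(h)pw$ with $h\in G$ are multiples of $w$, and they span $P$ by irreducibility. So $\dim P=1$, and the identity of the group is the required projection.
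\end{proof}

\section{Essential Factors}

Let $\RR_+[G]$ be the set of finite non-negative combinations of elements of $G$, and let $K(\rho)$ be the closure of $\rho(\RR_+[G])$ in $\End(V)$. It is closed under sums and products. Call $\rho$ {\em Perron} if for every $x\in\RR_+[G]$ the spectral radius of $\rho(x)$ is an eigenvalue of $\rho(x)$. The same then holds for all elements of $K(\rho)$.

The Perron--Frobenius theorem \cite{Bir} says that a linear map sending a solid cone into itself has an eigenvector in that cone whose eigenvalue is the spectral radius. So convex representations are Perron. Since eigenvalues vary continuously, so are their limits. Clearly $\rho$ is Perron if and only if $\rho^\ssi$ is.

\begin{proposition}[essential factors]\label{essential}
If $\rho$ is Perron, it has pairwise non-isomorphic composition factors $\rho_1,\dots,\rho_r$, preserving solid cones $C_i\subset V_i$, such that $\rho^\ess=\bigoplus\rho_i$ satisfies:
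\begin{enumerate}
\item $\|\rho^\ssi\|\lesssim\|\rho^\ess\|$;
\item for each $i$ the set $K(\rho^\ess)$ contains a projection $p_i=v_i\otimes\phi_i\in\End(V_i)$ with $v_i\in\interior C_i$ and $\phi_i\in\interior C_i^*$.
\end{enumerate}
Here elements of $\End(V_i)$ act by zero on the other summands.
\end{proposition}
\begin{proof}
Set $K=K(\rho^\ssi)$. Then $K\cap-K$ is a two-sided ideal in the semisimple algebra $\rho^\ssi(\RR[G])$. If it is not zero it contains an idempotent $e\ne0$. But the spectral radius of $-e\in K$ is not an eigenvalue. Hence $K$ is a cone.

Write $\rho^\ssi$ as a sum of irreducibles. Choose a minimal collection $V_1,\dots,V_r$ of summands such that the restriction $\pi$ to $\bigoplus V_i$ kills no non-zero element of $K$. Then $\|X\|\le c\|\pi X\|$ on $K$. This gives (1), and shows that $\pi K$ is a cone and equals $K(\rho^\ess)$. By minimality
$$K_i=K(\rho^\ess)\cap\End(V_i)\ne0.$$
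In particular the $V_i$ are pairwise non-isomorphic. Under left multiplication $\End(V_i)$ is a sum of copies of $V_i$, and the cone $K_i$ is invariant. By (\ref{factor}), $\rho_i$ preserves a solid cone $C_i$.

Now $K_i\subset K(\rho_i)$, and $K_i$ is closed under multiplication on either side by $K(\rho_i)$. Take $0\ne y\in K_i$, and use (\ref{rankone}) to find $p\in K(\rho_i)$ of rank one. For some $g$ the element $p\rho_i(g)y\in K_i$ is not zero. It has rank one and maps $C_i$ into itself, so it equals $v\otimes\phi$ with $v\in C_i$ and $\phi\in C_i^*$. The orbits of $v$ and $\phi$ contain bases, and the sum of a basis contained in a cone is an interior point. So after multiplying on both sides by elements of $\rho_i(\RR_+[G])$ we may assume $v$ and $\phi$ are interior. Then $\phi(v)>0$, and rescaling gives $p_i$.
\end{proof}

We fix such a choice, and call the $\rho_i$ the {\em essential factors} of $\rho$. The next result is a converse to the Perron--Frobenius theorem. It applies in particular to semisimple representations.

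\begin{theorem}\label{balanced}
A balanced Perron representation is convex.
\end{theorem}
\begin{proof}
Let $K=K(\rho)$, and let $\pi$ be the algebra homomorphism defined by $\pi(\rho(x))=\rho^\ess(x)$ for $x\in\RR[G]$. Set $f_i(x)=\phi_i(\rho_i(x)v_i)$. By hypothesis, (\ref{essential}) and (\ref{coeff}),
\begin{equation}\label{eq:f}
\|\rho(g)\|\lesssim\|\rho^\ess(g)\|\lesssim\sum_if_i(g).
\end{equation}
The right side is linear, so by the triangle inequality $\|\rho(x)\|\le c\sum_if_i(x)$ on $\RR_+[G]$. Thus $\|X\|\le c'\|\pi X\|$ on $K$, and so $\pi K=K(\rho^\ess)$. It follows that $T_i=K\cap\pi^{-1}(p_i)$ is a non-empty compact convex semigroup.

If $y\in T_i$, any accumulation point $\bar y\in T_i$ of the averages $(y+\dots+y^k)/k$ satisfies $y\bar y=\bar y$, and hence is idempotent. Choose an idempotent $e_i\in T_i$ of least rank. If $y\in e_iT_ie_i$ then $\bar y=e_i\bar ye_i$, so $\bar y=e_i$ by the choice of rank. Therefore $y=ye_i=e_i$.

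We have $p_i\rho^\ess(g)p_i=f_i(g)p_i$ and $f_i(g)>0$, so this applies to $y=e_i\rho(g)e_i/f_i(g)$. If $i\ne j$ then $e_i\rho(g)e_j\in K\cap\ker\pi=0$. Hence
\begin{equation}\label{eq:e}
e_i\rho(g)e_i=f_i(g)e_i,\qquad e_i\rho(g)e_j=0\quad(i\ne j).
\end{equation}
Choose $w_i=e_iw_i\in V$ and $\psi_i=\psi_i\circ e_i\in V^*$ with $\psi_i(w_i)=1$. Set $w=\sum w_i$ and $\psi=\sum\psi_i$. Then $\psi(\rho(g)w)=\sum f_i(g)$, and $\rho$ is convex by \eqref{eq:f} and (\ref{coeff}).
\end{proof}

A limit of convex representations need not be balanced. To deal with it we use the approximating cones.

\begin{proposition}[convex subquotient]\label{subquotient}
Suppose $\rho$ is the limit of convex representations $\sigma_k$ on $V$. Then there are submodules $U,Z\subset V$ such that $U/(U\cap Z)$ is convex or zero, and every essential factor of $\rho$ is a composition factor of both $U$ and $V/Z$. In particular, if $\dim\rho^\ess=\dim V$ then $\rho$ is convex.
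\end{proposition}
\begin{proof}
The proof of (\ref{balanced}), applied to $\rho^\ssi$, gives non-zero idempotents $e_i\in K(\rho^\ssi)$. By \eqref{eq:e} and linearity, $e_i\rho^\ssi(x)e_i=f_i(x)e_i$ for all $x\in\RR[G]$. Let $W$ be an irreducible summand not isomorphic to $V_i$. Some $x\in\RR[G]$ acts as the identity on $W$ and as zero on $V_i$. Then $f_i(x)=0$, so $e_i$ vanishes on $W$.

Choose $x_i\in\RR_+[G]$ with $\rho^\ssi(x_i)$ close to $e_i$. Then the spectral radius $\lambda_i$ of $\rho(x_i)$ is close to $1$, and it is an eigenvalue of $x_i$ only on composition factors isomorphic to $V_i$.

Fix an invariant solid cone for each $\sigma_k$. By the Perron--Frobenius theorem, $\sigma_k(x_i)$ has a unit eigenvector in this cone, and a unit eigencovector in its dual, both for the spectral radius. After taking a subsequence they converge to non-zero $w_i\in V$ and $\psi_i\in V^*$ with
$$\rho(x_i)w_i=\lambda_iw_i,\qquad\psi_i\circ\rho(x_i)=\lambda_i\psi_i,\qquad\psi_j(\rho(g)w_i)\ge0$$
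for all $i,j$ and $g$. Let $U$ be the span of all $\rho(g)w_i$, and let $Z$ be the common kernel of all $\psi_j\circ\rho(g)$. Then $\lambda_i$ is an eigenvalue of $x_i$ on $U$ and on $V/Z$, so $V_i$ is a composition factor of each.

The images of the $\rho(g)w_i$ span $U/(U\cap Z)$. The functionals $\psi_j\circ\rho(h)$ separate the points of this space and are non-negative on these vectors. So the vectors generate an invariant solid cone. If $\dim\rho^\ess=\dim V$ then $U=V$ and $Z=0$.
\end{proof}

\section{Limits in the least dimension}

Call $\rho$ {\em proper} if $[\rho]$ is discrete and faithful. Since $G$ is torsion-free, this means that
$$\kappa_\rho(g)=\|\rho(g)\|\cdot\|\rho(g)^{-1}\|\to\infty$$
as $g$ leaves every finite set. If $|\det\rho|=1$ it is the same as $\|\rho(g)\|\to\infty$. The next lemma is the theorem of Chuckrow, compare \cite{GM} and \cite{CT2}(2.2). We include the usual proof to show that finite generation is not needed.

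\begin{lemma}\label{chuckrow}
If $G$ is admissible then a limit of proper representations is proper.
\end{lemma}
\begin{proof}
Suppose $\sigma_k\to\rho$ with $\sigma_k$ proper. By the Zassenhaus theorem \cite{Rag}(8.16) there is a neighborhood $O$ of $1\in\PGL(V)$ whose intersection with any discrete subgroup generates a nilpotent group of class at most $\dim\PGL(V)$. For an open neighborhood $O'\subset O$ of $1$, let $G(O')$ be the subgroup generated by $[\rho]^{-1}(O')$. A finite subset of $[\rho]^{-1}(O')$ is sent into $O$ by some $[\sigma_k]$, so $G(O')$ is nilpotent.

Embed $G$ in a general linear group, and choose $O_0$ so that the Zariski closure $H$ of $G(O_0)$ is minimal. Every smaller neighborhood gives the same $H$, hence $G$ normalizes $H$. Thus $G\cap H$ is a nilpotent normal subgroup of $G$. Its center is trivial by admissibility, so it is trivial. Therefore $[\rho]^{-1}(O_0)=1$.
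\end{proof}

Each element of $\Dcal_n(G)$ lifts to a convex representation with $|\det|=1$. An element of $\PGL(n+1,\RR)$ has two lifts with $|\det|=1$, and $G$ is countable. So a diagonal argument shows that every element of $\cl\Dcal_n(G)$ is $[\rho]$, where $\rho$ is a limit of proper convex representations with $|\det|=1$. {\em We always use such a lift.} It is Perron.

\begin{theorem}\label{limits}
If $G$ is admissible and $[\rho]\in\cl\Dcal_n(G)$, then $\rho$ and $\rho^\ess$ are proper, $\dim\rho^\ess\ge m(G)+1$, and $[\rho^\ssi]\in\Dcal_n(G)$.
\end{theorem}
\begin{proof}
Two applications of (\ref{chuckrow}) show that $\rho$ and $\rho^\ssi$ are proper. The latter is convex by (\ref{balanced}). By (\ref{essential}) we have $\kappa_{\rho^\ssi}\lesssim\kappa_{\rho^\ess}$. So $\rho^\ess$ is proper as well as convex, which bounds its dimension.
\end{proof}

Suppose $\sigma$ is a representation with $|\det\sigma|=1$ that permutes the summands of $V=\bigoplus W_\alpha$. Choose an inner product that makes them orthogonal. Define $\delta_\alpha(g)>0$ so that $\sigma(g)|W_\alpha$ multiplies volume by $\delta_\alpha(g)^{\dim W_\alpha}$, and set
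$$\sigma_t(g)|W_\alpha=\delta_\alpha(g)^{-t}\,\sigma(g)|W_\alpha.$$
By the chain rule $\sigma_t$ is a representation. Also $|\det\sigma_t|=1$.

\begin{lemma}[rescaling]\label{rescale}
If $\sigma$ is proper then $\sigma_t$ is proper for $0\le t<1$.
\end{lemma}
\begin{proof}
If $\|\sigma_t(g)\|\le R$ then $\delta_\alpha(g)^{1-t}\le R$ for all $\alpha$, so $\|\sigma(g)\|\le R^{1/(1-t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $G$ is admissible, $n=m(G)$, and $[\rho]\in\cl\Dcal_n(G)$. By (\ref{limits}), $\rho$ is proper and $\dim\rho^\ess=n+1$. By (\ref{subquotient}) it is convex. Hence $\Dcal_n(G)$ is closed.

Conversely suppose that for some $n$ the set $\Dcal_n(G)$ is closed and contains $[\rho]$, with $\rho$ convex. Let $B$ be an abelian normal subgroup. Closedness implies that $\rho^\ssi$ is proper, and hence so is $\rho^\ess$. Multiply $\rho^\ess$ by a positive character to obtain $\sigma$ with $|\det\sigma|=1$.

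By Clifford's theorem each $V_i$ is semisimple over $B$. Thus $V_i=\bigoplus_\omega V_{i,\omega}$, where the $\omega:B\to\RR$ are distinct homomorphisms and $e^{-\omega}\sigma|B$ is orthogonal on $V_{i,\omega}\ne0$ for a suitable inner product. These summands are permuted transitively by $G$. Choose $b\in B$ at which the $\omega$ take distinct values, and let $\omega(b)$ be the largest. A subsequence of $e^{-k\omega(b)}\sigma(b)^k|V_i$ converges to the projection onto $V_{i,\omega}$. So this projection maps $C_i$ into itself, and by transitivity so do the others. Hence $C_i=\bigoplus_\omega(C_i\cap V_{i,\omega})$.

Apply (\ref{rescale}) with the summands $V_{i,\omega}$. Every $\sigma_t$ preserves $\bigoplus C_i$. After adding trivial summands to reach dimension $n+1$, we obtain elements of $\Dcal_n(G)$ for $0\le t<1$. By closedness $\sigma_1$ is proper. But $\sigma_1(B)$ is bounded, so $B$ is finite, and therefore trivial.
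\end{proof}

\section{One extra dimension}

Given a representation $L$ and a cocycle $\tau$, so that $\tau(gh)=\tau(g)+L(g)\tau(h)$, there is an affine representation
$$A(L,\tau)=\begin{pmatrix}L&\tau\\0&1\end{pmatrix}.$$

\begin{proposition}\label{affine}
Suppose $G$ is admissible, $n=m(G)+1$, and $[\rho]\in\cl\Dcal_n(G)\setminus\Dcal_n(G)$. Then $[\rho]$ or its dual is conjugate to some $[A(L,\tau)]$, where $[L]\in\Dcal_{n-1}(G)$, and $1\lesssim\|L\|$, and every composition factor of $L$ is unbounded.
\end{proposition}
\begin{proof}
By (\ref{limits}) and (\ref{subquotient}), $\dim\rho^\ess=n$. The remaining composition factor is a character $\chi$ with $|\chi|\lesssim\|\rho^\ess\|$.

Let $\hat\rho_i$ be the positive multiple of $\rho_i$ with $|\det\hat\rho_i|=1$. By (\ref{rescale}) and (\ref{chuckrow}), $\bigoplus\hat\rho_i$ is proper. If some $\hat\rho_i$ were bounded, deleting it would leave a proper convex representation of dimension less than $m(G)+1$. Hence every $\kappa_{\rho_i}$ is unbounded, and in particular $\dim V_i\ge2$.

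Take $U$ and $Z$ from (\ref{subquotient}), so $\dim Z\le1$. If $U\ne V$ then $U^\ssi=\rho^\ess$. This has no factor of dimension one, so $U\cap Z=0$ and $U$ is convex. Since $\|\rho^\ess\|\lesssim\|\rho|U\|$, the representation $L=\chi^{-1}\rho|U$ has the stated properties. If $U=V$ then $Z\ne0$, because $\rho$ is not convex. Now $V/Z$ is convex with semisimplification $\rho^\ess$, and we use $(V/Z)^*\subset V^*$ in the same way.
\end{proof}

Results like the next one go back to Mess \cite{Mess} and Bonsante \cite{Bon}; for divisible cones see \cite{Choi} and \cite{Abl}. Here it follows quickly from (\ref{coeff}). If $[L]$ preserves $\Omega$, fix $o\in\Omega$ and let $|g|$ be the Hilbert distance from $o$ to $go$.

\begin{lemma}[cocycle estimate]\label{cocycle}
Suppose $[L]$ is the holonomy of a closed properly convex $(n-1)$-manifold, and $e^{\delta|g|}\lesssim\|L(g)\|$ for some $\delta>0$. Then $[A(L,\tau)]\in\Dcal_n(G)$ for every cocycle $\tau$.
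\end{lemma}
\begin{proof}
Let $\epsilon L$ preserve the cone $C$ over $\cl\Omega$, and let $o=[v]$. For $v,w\in\interior C$ set $\mu(w,v)=\min\{t:tv-w\in C\}$. The Hilbert distance from $[v]$ to $[w]$ is $\frac12\log(\mu(w,v)\mu(v,w))$. For fixed $v$ the function $\mu(w,v)$ is comparable to $\|w\|$. So (\ref{coeff}) gives $\kappa_L(g)\asymp e^{2|g|}$.

Let $R$ be the diameter of $\Omega/G$. Given $g\neq1$ set $k=\lceil|g|\rceil$, $g_0=1$ and $g_k=g$. For $0<i<k$ choose $g_i$ so that $g_io$ is within $R$ of the point of the segment $[o,go]$ at distance $i$ from $o$. The elements $s_i=g_i^{-1}g_{i+1}$ lie in a finite set independent of $g$.

Put $h_i=g_i^{-1}g$. Then $|g_i|+|h_i|\le|g|+2R$, so $\kappa_L(g_i)\kappa_L(h_i)\lesssim\kappa_L(g)$. Since $\|L(g)^{-1}\|\le\|L(g_i)^{-1}\|\,\|L(h_i)^{-1}\|$, it follows that
$$\|L(g_i)\|\,\|L(h_i)\|\lesssim\|L(g)\|.$$
Also $|h_i|\ge k-i-R-1$, so $\|L(g_i)\|\lesssim e^{-\delta(k-i)}\|L(g)\|$, uniformly in $g$ and $i$. Now $\tau(g)=\sum_{i<k}L(g_i)\tau(s_i)$, and summing gives $\|A(L,\tau)\|\lesssim\|L\|$. Thus $\epsilon A(L,\tau)$ is convex by (\ref{coeff}). It is proper because $L$ is.
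\end{proof}

\begin{proposition}[non-convex limits]\label{bend}
Suppose $Y=\HH^d/G$ is closed, $d\ge2$, and $\gamma\subset Y$ is a closed geodesic of length $\ell$. Suppose $\Sigma\subset Y$ is an embedded, closed, connected, totally geodesic hypersurface that meets $\gamma$ once, orthogonally. Assume there are
\begin{enumerate}
\item a $1$-Lipschitz map $F:Y\to\RR/\ell\ZZ$ that is an isometry on $\gamma$ and is constant on $\Sigma$;
\item a non-trivial sign $\epsilon$ that is trivial on $\pi_1\gamma$ and $\pi_1\Sigma$.
\end{enumerate}
Then there are $a,b\in G\setminus\{1\}$ with distinct axes such that $\Dcal_{d+1}(H)$ is not closed for any subgroup $H$ containing non-trivial powers of $a$ and $b$.
\end{proposition}
\begin{proof}
Let $j:G\to\O(d,1)$ be the holonomy, preserving the future cone, and let $u=F_*:G\to\ell\ZZ$. Let $a$ represent $\gamma$, with $u(a)=\ell$. Choose $o$ on the axis of $a$ and on no lift of $\Sigma$. Then $|u(g)|\le|g|$ and $\|j(g)\|\asymp e^{|g|}$. Set
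$$c_t=\epsilon e^{-tu},\qquad L_t=c_t\,j.$$
Fix a lift $\tilde\Sigma$ of $\Sigma$. Since $c_t$ is trivial on its stabilizer, we may define $c_t(g\tilde\Sigma)=c_t(g)$. For a lift $P$ of $\Sigma$ and a point $x\notin P$, let $\nu_P(x)\in\RR^{d,1}$ be the unit normal of $P$ that points toward $x$. The finite sum
$$\tau_t(g)=\sum_Pc_t(P)\big(\nu_P(go)-\nu_P(o)\big)$$
is a cocycle for $L_t$, because $c_t(gP)\nu_{gP}(gx)=L_t(g)\,c_t(P)\nu_P(x)$. For $0\le t<1$ we have $e^{(1-t)|g|}\lesssim\|L_t(g)\|$, so $[A(L_t,\tau_t)]\in\Dcal_{d+1}(G)$ by (\ref{cocycle}). It suffices to show that the restriction to $H$ of the limit $\rho=A(L_1,\tau_1)$ preserves no properly convex open set.

Let $w_\pm$ be null eigenvectors of $j(a)$ with eigenvalues $e^{\pm\ell}$. Then $L_1(a)^k$ converges to the projection $\Pi$ onto $\RR w_+$ with kernel $w_-^\perp$. Exactly one lift of $\Sigma$ separates $o$ from $ao$, and it is orthogonal to the axis. Hence $w=\Pi\tau_1(a)\ne0$. Choose $h$ with $\epsilon(h)=-1$, and set $b=hah^{-1}$ and $w'=L_1(h)w$. If $z$ is the last coordinate function, then
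$$\rho(a)^k/k\to w\otimes z,\qquad\rho(b)^k/k\to w'\otimes z.$$
By (1) the geodesic $\gamma$ is simple, so $a$ generates the stabilizer of its axis. Since $h\notin\langle a\rangle$, the axes of $a$ and $b$ are distinct, and so have no common endpoint. The null vectors $w$ and $w'$ have opposite time orientations, and neither is parallel to $w_-$. Thus
$$\Pi w'=\frac{\langle w',w_-\rangle}{\langle w,w_-\rangle}\,w$$
is a negative multiple of $w$.

If $[\rho](H)$ preserves a properly convex open set, then suitable positive even powers of $\rho(a)$ and $\rho(b)$ preserve a solid cone $C$. Replacing $C$ by $-C$ if necessary, $z$ is positive somewhere on $C$. The limits above give $w,w'\in C$, and then $\Pi w'\in C$. So $C$ contains a line, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
(1) By (\ref{main}) we may assume $m(G)<n$. An aspherical manifold has dimension at least the cohomological dimension of its fundamental group, with equality only if it is closed. So $m(G)=n-1$, and every element of $\Dcal_{n-1}(G)$ is the holonomy of a closed manifold. Suppose $b_1(G)=0$ and $\Dcal_n(G)$ is not closed. Take $L$ and $\tau$ from (\ref{affine}). Then $|\det L|=1$, so $e^{2|g|}\asymp\kappa_L(g)\lesssim\|L(g)\|^n$. Now (\ref{cocycle}) gives $[A(L,\tau)]\in\Dcal_n(G)$. This is a contradiction, since $\Dcal_n(G)$ is invariant under duality.

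(2) Set $d=n-1$. By Millson \cite{Mil} some closed hyperbolic $d$-manifold contains an embedded closed totally geodesic hypersurface. Cutting along it gives a compact connected manifold with geodesic boundary. A boundary subgroup has infinite index, and is an intersection of finite-index subgroups because it is the stabilizer of a hyperplane \cite{Ber}. So there is a connected finite cover $X$ with at least three boundary components.

Let $\Sigma$ be one of them, and let $\ell/2$ be the length of a shortest arc from $\Sigma$ to $\partial X\setminus\Sigma$. Let $Y$ be the double of $X$, and $\gamma$ the double of the arc. Set $f=\min(\operatorname{dist}(\cdot,\Sigma),\ell/2)$, and define $F$ to be $f$ on one copy of $X$ and $-f$ on the other. Let $\epsilon$ be given by mod $2$ intersection with a component of $\partial X$ that $\gamma$ misses. This component does not separate $Y$, so $\epsilon\ne1$. Now (\ref{bend}) applies.

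(3) If $M$ is not homotopy equivalent to a surface then it is minimal, and (\ref{main}) applies. Otherwise $G$ is free of countable rank at least two, or is the fundamental group of a closed surface of negative Euler characteristic. We realize all of these as subgroups $H$ in (\ref{bend}).

Take a right-angled hexagon with alternate sides of lengths $\ell/2,\ell/2,\ell$, and call the other sides {\em seams}. Set $f=0$ on the seam between the two short sides, and $f=\ell/2$ and $f=-\ell/2$ on the other two seams. The distances between seams are $\ell/2,\ell/2,\ell$. So $f$ extends to a $1$-Lipschitz function on the hexagon, and this is isometric on the three sides that are not seams. Double along the seams to obtain a pair of pants, and define $F=\pm f$ mod $\ell$ as before. It is an isometry on each short boundary curve, and a locally isometric double cover on the long one.

Glue the two short curves by matching values of $F$, and glue the long curve to itself antipodally. The result is a closed hyperbolic surface $Y$ of Euler characteristic $-1$, and $F$ descends to $Y$. The short curves give $\gamma$, and the seam with $f=0$ closes up to give $\Sigma$. The sign $\epsilon$ exists because $\dim H^1(Y;\ZZ/2)=3$.

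Every closed surface of negative Euler characteristic finitely covers $Y$, and a subgroup of finite index contains powers of $a$ and $b$. For free groups, choose $c\in\pi_1Y$ with a third axis. For large $p$ the elements $a^p,b^p,c^p$ generate a free group of rank three. Then $a^p$ and $b^p$, together with some of the $c^{ip}a^pc^{-ip}$ for $i\ge1$, freely generate a group of any required rank.
\end{proof}

\section{Higher dimensions}

\begin{lemma}[monotonicity]\label{monotone}
If $\Dcal_{n+1}(G)$ is closed then $\Dcal_n(G)$ is closed.
\end{lemma}
\begin{proof}
If $[\rho]\in\cl\Dcal_n(G)$ then $[\rho\oplus1]\in\cl\Dcal_{n+1}(G)=\Dcal_{n+1}(G)$. Since $|\det\rho|=1$ it follows that $\rho$ is proper. Choose a sign so that $\epsilon\rho\oplus\epsilon$ is convex, and set $\sigma=\epsilon\rho$. By (\ref{coeff}) there are $v$, $\phi$ and $c$ with
$$\phi(\sigma(g)v)\ge\|\sigma(g)\|-c\qquad\mbox{for all }g.$$
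Choose distinct $g_k$ so that $\sigma(g_k)/\|\sigma(g_k)\|$ converges to some $s$. Applying the inequality to $g_kg$ gives $\phi(s\sigma(g)v)\ge\|s\sigma(g)\|>0$ for all $g$. Only finitely many $g$ have $\|\sigma(g)\|<2c$. So for large $T$ the functional $\psi=\phi+T\phi\circ s$ satisfies $\psi(\sigma(g)v)\ge\|\sigma(g)\|/2$ for all $g$. By (\ref{coeff}), $\sigma$ is convex.
\end{proof}

\begin{lemma}\label{betti}
If $b_1(G)\ge2$ then $\Dcal_{m(G)+2}(G)$ is not closed.
\end{lemma}
\begin{proof}
Let $\sigma$ be proper and convex of dimension $m(G)+1$. Choose $a,b\in G$ that are independent in $H_1(G;\RR)$, and $\lambda$ with $e^\lambda>\max(\|\sigma(a)\|,\|\sigma(b)\|)$. There are $u,u'\in\Hom(G,\RR)$ with $u(a)=u(b)=\lambda$ and $u'(a)=-u'(b)=1$. Set
$$\rho_t=\sigma\oplus e^u\exp\begin{pmatrix}tu'&u'\\0&0\end{pmatrix}.$$
For $t\ne0$ this is conjugate to $\sigma\oplus e^{u+tu'}\oplus e^u$, which is proper and convex. On the other hand $\rho_0(a)^k/(ke^{k\lambda})$ and $\rho_0(b)^k/(ke^{k\lambda})$ converge to $X$ and $-X$ for some $X\ne0$. So $\rho_0(a)^2$ and $\rho_0(b)^2$ preserve no common solid cone, and $[\rho_0]$ preserves no properly convex open set.
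\end{proof}

\begin{proposition}\label{fiber}
There is a finitely generated admissible group $G$ with $b_1(G)\ge2$ for which $\Dcal_{m(G)+1}(G)$ is closed.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a torsion-free cocompact lattice in $\Sp(2,1)$. We use two facts about it.

First, by Corlette's superrigidity theorem \cite{Cor}, in the form \cite{FH}(3.7), every representation of $\Gamma$ is the product of a continuous representation of $\Sp(2,1)$ and a bounded representation of $\Gamma$ that commutes with it. So every representation of $\Gamma$ is bounded or injective. It is also semisimple: if $Q$ is a compact Lie group, the Zariski closure in $\Sp(2,1)\times Q$ of the graph of a homomorphism $\Gamma\to Q$ maps onto the first factor with compact kernel, and is therefore reductive. In particular every affine action of $\Gamma$ has a fixed point.

Second, $\Gamma$ is a torsion-free non-elementary hyperbolic group, so it has a hyperbolically embedded free subgroup $F$ of rank two, \cite{DGO}(2.24). Let $R$ be a normal subgroup of finite index in $F$, with normal closure $\Lambda$ in $\Gamma$. By \cite{Sun}(2.8), if $R$ avoids a certain finite subset of $F\setminus\{1\}$, then the $\Gamma/\Lambda$-module $H_1(\Lambda)$ is induced from the $F/R$-module $H_1(R)$. Choose such an $R$. Taking coinvariants gives $\Lambda/[\Lambda,\Gamma]\cong R/[R,F]$, which maps onto a subgroup of finite index in $H_1(F)=\ZZ^2$.

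Define
$$G=\{(x,y)\in\Gamma\times\Gamma:\ xy^{-1}\in\Lambda\}.$$
This is a torsion-free discrete subgroup of a special linear group. It is generated by the diagonal and $R\times1$. It maps onto both factors, so it is admissible. The map $(x,y)\mapsto xy^{-1}$ induces a homomorphism onto $\Lambda/[\Lambda,\Gamma]$, so $b_1(G)\ge2$.

{\bf Claim.} An affine action of $G$ whose linear part $W$ is irreducible and unbounded has a fixed point.

Assuming the claim, $H^1(G;L)=0$ for every $L$ as in (\ref{affine}), by induction on a composition series. Then $A(L,\tau)$ is conjugate to $L\oplus1$. Since $1\lesssim\|L\|$, (\ref{coeff}) shows that $[L\oplus1]\in\Dcal_{m(G)+1}(G)$. So this set is closed by (\ref{affine}).

Proof of claim: The subgroups $\Lambda_1=\Lambda\times1$ and $\Lambda_2=1\times\Lambda$ are normal and commute. If both act trivially on $W$, then $W$ is a representation of $\Gamma/\Lambda$, and so is bounded. Hence we may assume $\Lambda_1$ fixes no non-zero vector. By Clifford's theorem $W$ is semisimple over $\Lambda_1$, so some $x\in\RR[\Lambda_1]$ with coefficient sum $1$ acts as zero on $W$. The affine combination $x$ is then a constant map, and its value is fixed by $\Lambda_2$. The fixed set of $\Lambda_2$ is thus a non-empty $G$-invariant affine subspace. If it is a point we are done. Otherwise it is everything, and the action factors through $G/\Lambda_2\cong\Gamma$, which has a fixed point.
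\end{proof}

\begin{proposition}\label{unbalanced}
Suppose $G$ is finitely generated and admissible, and has a representation $E_0$ that is not balanced. Then $\Dcal_n(G)$ is not closed for some $n$.
\end{proposition}
\begin{proof}
Let $\sigma$ be proper and convex. Then $E=E_0\otimes E_0\otimes\sigma$ is proper and convex. It is not balanced, because $\|E\|\asymp\|E_0\|^2\|\sigma\|$ and $\|E^\ssi\|\lesssim\|E_0^\ssi\|^2\|\sigma\|$.

There is an irreducible representation $\Theta$ with finite image and $\dim\Theta>(\dim E)^2$. For if not, Jordan's theorem gives $J$ such that the image of every irreducible representation with finite image has an abelian subgroup of index at most $J$. The intersection $G'$ of all subgroups of $G$ of index at most $J$ has finite index, and $[G',G']$ dies in every finite quotient of $G$. By Malcev's theorem $G$ is residually finite, so $G'$ is abelian. This contradicts admissibility.

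By (\ref{coeff}) the proper representation $E\oplus(E\otimes\Theta)$ is convex. Its conjugates accumulate at
$$\rho=E^\ssi\oplus(E\otimes\Theta).$$
Suppose $\epsilon\rho$ preserves a solid cone $C$, and set $\Theta'=\epsilon\Theta$. Choose $g_k$ with $\|E^\ssi(g_k)\|/\|E(g_k)\|\to0$. An accumulation point of $\epsilon(g_k)\rho(g_k)/\|\rho(g_k)\|$ is a non-zero map that sends $C$ into $C\cap(E\otimes\Theta')$. So this cone is not zero. By (\ref{factor}), for some composition factor $W$ of $E$, the module $W\otimes\Theta'$ has a convex composition factor $U$.

Let $G_1=\ker\Theta'$. Over $G_1$ the module $W\otimes\Theta'$ is a sum of copies of $W$, and is semisimple by Clifford's theorem. As $G_1$ has finite index, it is also semisimple over $G$. Thus $U$ embeds in $W\otimes\Theta'$, so $\Theta'$ is a quotient of $U\otimes W^*$.

By (\ref{rankone}) some element of $G$ has a simple, strictly dominant eigenvalue on $U$. So does a power of it in $G_1$. Hence some irreducible $G_1$-summand of $U$ has multiplicity one, and by Clifford's theorem they all do. Each of them occurs in $W$, so $\dim U\le\dim W$. Therefore $\dim\Theta\le(\dim W)^2\le(\dim E)^2$, a contradiction.
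\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The number $N(G)$ exists by (\ref{monotone}), and $N(G)\ge m(G)$ by (\ref{main}). The upper bound in (1) is (\ref{betti}). For a closed orientable surface of genus at least two, $N=m=2$ by (\ref{codim}). The value $m+1$ occurs by (\ref{fiber}).

For (2), suppose every representation is balanced and $[\rho]\in\cl\Dcal_n(G)$. Then $\rho$ is proper by (\ref{chuckrow}) and convex by (\ref{balanced}). So $N(G)=\infty$. The converse is (\ref{unbalanced}).

Finally, suppose there are infinitely many characters of complex dimension $d$. We find a representation that is not balanced. The variety $\Hom(G,\GL(d,\CC))$ has finitely many irreducible components, so it contains a holomorphic disc $\rho_z$ on which the trace of some $g$ is not constant. Pass to a smaller disc on which the eigenvalues of $\rho_z(g)$ are holomorphic, and any two have equal moduli either everywhere or nowhere. In the first case their ratio is constant.

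Let $\lambda$ be a non-constant eigenvalue of largest modulus, and let $p$ be the number of eigenvalues of modulus at least $|\lambda|$, counted with multiplicity. Set $\sigma_z=\bigwedge^p\rho_z$. Then $\sigma_z(g)$ has a simple, strictly dominant eigenvalue $\mu(z)$, which is a constant times a positive power of $\lambda$. At a point where $\mu'\ne0$, regard
$$E_0=\begin{pmatrix}\sigma_z&\partial_z\sigma_z\\0&\sigma_z\end{pmatrix}$$
as a real representation. Then $\|E_0^\ssi(g^k)\|=O(|\mu|^k)$, while the trace of $\partial_z\sigma_z(g^k)$ is asymptotic to $k\mu^{k-1}\mu'$. Hence $E_0$ is not balanced.
\end{proof}

\end{document}
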